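\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbf K}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\fin}{\hfill{\it Q.E.D.}\medskip}

\begin{document}

\title[Conformal Cyclic Cosmologies without Symmetry]{Conformal Cyclic Cosmologies without Symmetry for the Einstein--Vlasov System}
\author{Claude}
\date{Autonomous unpublished manuscript}

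\begin{abstract}
We construct Conformal Cyclic Cosmologies that solve the Einstein equations on both sides of the Big Bang, with no symmetry, smallness or analyticity assumption. Every spacetime with a smooth compact de Sitter-like future infinity is continued, through a $C^\infty$ conformal metric, by a Big Bang solution of the massive Einstein--Vlasov system that has again a smooth future infinity. The continuation can be chosen stably: apart from the conformal class of the Bang Surface, the influence of the past can be made arbitrarily small. We also obtain inhomogeneous universes made of a doubly infinite sequence of Aeons.
\end{abstract}

\maketitle

\section{Introduction}

The Conformal Cyclic Cosmology (CCC) of R. Penrose \cite{ccc}, \cite{penrose2018} represents the universe as one conformal Lorentzian manifold, cut by spacelike hypersurfaces into successive Aeons. Around one of these hypersurfaces we write
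\begin{equation}\label{ccc}
\mathcal M=\hat{\mathcal M}\cup\Sigma\cup\check{\mathcal M},\qquad \hat g=\hat\Omega^2g,\qquad \check g=\check\Omega^2g .
\end{equation}
The {\it bridging metric} $g$ is regular across the {\it Bang Surface} $\Sigma$. The factor $\hat\Omega$ tends to infinity on $\Sigma$, which is the future infinity of the {\it Previous Aeon} $\hat{\mathcal M}$. The factor $\check\Omega$ vanishes there, so the {\it Present Aeon} $\check{\mathcal M}$ starts with a Big Bang. Both $\hat g$ and $\check g$ must solve the Einstein equations with a positive cosmological constant.

A. Bachelot \cite{bachelot} proved that massive scalar fields cross $\Sigma$ when the geometry is prescribed and the mass decays suitably. He stressed that the real problem is the coupled one, and asked whether a disturbance of the Previous Aeon could have a dramatic effect on the Present Aeon. A more basic question comes first: is an inhomogeneous Previous Aeon followed by any solution of the Einstein equations with a reasonable matter model? We answer both questions when the Present Aeon contains collisionless matter.

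The two sides of $\Sigma$ behave very differently. The future infinity carries all the degrees of freedom of the gravitational field, and the Weyl tensor vanishes on it \cite{fried86}. On the other side, a conformally regular Big Bang with zero Weyl tensor is exactly FLRW if the matter is a polytropic perfect fluid \cite{newman}, \cite{AT1}. The power series analysis of \cite{tod03} gives the same conclusion for a scalar field. With such matter, an arbitrarily small disturbance of the past leaves no admissible future.

Most constructions of the CCC therefore define $\check g$ from $\hat g$ by a rule, and then read the stress tensor from its Einstein tensor \cite{ccc}, \cite{tod15}, \cite{nurowski}. The matter content obtained in this way is one of the open questions listed by Tod \cite{tod22}. L\"ubbe \cite{lubbe} obtained a closed system near $\Sigma$ by means of the Bekenstein duality. His solutions need a conformal scalar field that vanishes on $\Sigma$ after rescaling, and when other matter is present one of the fields has the repulsive sign. Necessary matching conditions are derived in \cite{KVK} and \cite{GKW}.

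The works closest to ours concern the Vlasov equation. For massless particles, Anguige and Tod \cite{AT2} found homogeneous solutions that are not FLRW although their Weyl tensor vanishes initially, and Anguige \cite{anguige} solved the singular Cauchy problem without symmetry. For massive particles, Tod obtained formal solutions \cite{tod03}, and true solutions in the homogeneous case \cite{tod07}. These papers do not match the solutions to a Previous Aeon.

We use the Einstein--Vlasov system with one species of massive particles, a fixed $\Lambda>0$ and a non-negative distribution function, so the dominant energy condition holds. Our main results are the following.
\begin{enumerate}
\item {\it Existence} (Theorem \ref{exist}). Every Previous Aeon with a smooth compact future infinity is followed by such a solution, with a $C^\infty$ bridging metric. The solution starts with a radiation dominated Big Bang, is future geodesically complete, and ends with a smooth future infinity.
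\item {\it Stability} (Theorem \ref{stab}). Fix a Present Aeon in the class described in Section 2. Any Previous Aeon whose future infinity has a conformal class close to that of this Big Bang is followed by a small perturbation of the given Present Aeon. The other data of the Previous Aeon may be arbitrarily large.
\item {\it Cycles} (Theorem \ref{cycle}). Every Aeon of this class belongs, after an arbitrarily small perturbation, to a smooth chain of Aeons indexed by $\mathbb Z$.
\end{enumerate}

A smooth bridging metric imposes infinitely many conditions, one trace-free tensor at each order in the conformal time $\tau$. We meet them thanks to the mass. The energy of a particle with comoving momentum $q$ is $\sqrt{a^2+|q|^2}$, where $a\sim\tau$ is the scale factor. Hence the coefficients of $\tau^{2j}$ and $\tau^{2j+1}$ in the metric involve a new moment of the initial distribution, with the extra weight $|q|^{-2j}$. We show that this moment controls the two coefficients completely, provided the initial metric has no trace-free Killing tensor. That condition can be achieved in every conformal class. Moreover the moment can be carried by very slow particles, whose total number and energy are as small as we like. It remains to solve the equations from the Big Bang to infinity with estimates that do not see these large moments.

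Several tools are borrowed. The symmetric hyperbolic system in a geodesic gauge is adapted from Fournodavlos and Smulevici \cite{FS}. Correcting an approximate solution by weighted energy estimates is the usual Fuchsian strategy, see \cite{FL}. The prescription of the moments is a positive variant of the Borel type solution of the Stieltjes problem \cite{duran}. Future stability for the Einstein--Vlasov system with $\Lambda>0$ is due to Ringstr\"om \cite{ringstrom}. We give a direct proof of what we need, since we also require the smoothness of the conformal boundary.

We close with some comments on the physical meaning and the limits of these results. The Previous Aeon may contain a self-gravitating scalar field, but the Present Aeon is kinetic, and the rigidity recalled above shows that a scalar field alone is not a suitable substitute. Matter is created on $\Sigma$, as in Penrose's proposal for dark matter \cite{penrose2018}, and no decay of the mass is needed. We do not impose Penrose's additional equation for the conformal factor, and we do not propose a law that selects one Present Aeon. Theorem \ref{stab} shows in fact that the smoothness of $g$ cannot be such a law: up to arbitrarily small errors, it transmits only the conformal class of $\Sigma$. Finally, we assume that the whole future infinity is smooth, which excludes eternal black holes.

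\section{Geometrical and Functional frameworks}

We fix $\Lambda>0$ and a closed, connected, orientable $3$-manifold $\K$, which is therefore parallelizable. The signature is $(-,+,+,+)$.

By a {\it Previous Aeon} we mean a spacetime whose future end is $(\tau_-,0)\times\K$ with a metric $\hat g=\hat\Omega^2g$. Here $g$ is a smooth Lorentzian metric on $(\tau_-,0]\times\K$, the boundary $\Sigma=\{0\}\times\K$ is spacelike and totally umbilic, and $\hat\Omega\to\infty$ on $\Sigma$. We use nothing else about $\hat g$.

\begin{Example}\rm
Suppose that $\hat\Omega^{-1}$ is a smooth defining function of $\Sigma$. The trace-free Ricci tensors of $\hat g$ and $g$ differ by the trace-free part of $2\hat\Omega\nabla^2\hat\Omega^{-1}$. Hence the Einstein equations force $\Sigma$ to be umbilic as soon as the components of the stress tensor, in coordinates regular for $g$, are $o(\hat\Omega)$. This covers the vacuum solutions with arbitrary data at infinity \cite{fried86}, and the Einstein--Klein--Gordon solutions with $m^2=\frac23\Lambda$ of Friedrich \cite{fried15}.
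\end{Example}

In the Present Aeon we solve
\begin{equation}\label{EV}
G[\check g]+\Lambda\check g=T,\qquad T_{\mu\nu}=\int f\,p_\mu p_\nu\,d\varpi .
\end{equation}
The function $f\ge0$ is defined on the future unit mass shell, whose invariant measure is $d\varpi$, and it is constant along the geodesic flow. This last property implies $\dv T=0$ for any metric. We use the classical local theory \cite{CB}, \cite{ringstrom}: smooth Cauchy data on $\K$ that satisfy the constraints, with $f\geq0$ compactly supported, have a smooth development.

\subsection*{The equations}
For $q\in\RR^3$ we write $q=r\omega$, $\omega\in S^2$. We fix $r_0>2$ and $F\in C_0^\infty((0,r_0))$ with $F\ge0$, $F>0$ on $[1,2]$ and $\int Fr^3dr=\frac3{4\pi}$. The reference scale factor $a(\tau)$ solves the Friedmann equation
\begin{equation}\label{fried}
3a'^2=\Lambda a^4+\int F(r)\,q^0\,dq,\qquad q^0:=\sqrt{a^2+r^2},\qquad a(0)=0,\quad a'>0 .
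\end{equation}
It satisfies $a=\tau+O(\tau^3)$ and $a\ge\tau$, and it blows up at a finite time $\tau_+$. We put $\HH:=a'/a>0$. Writing (\ref{fried}) for $a^{-1}$, we see that, with $y:=\tau_+-\tau$, the functions $a^{-1}$ and $\HH-y^{-1}$ are smooth up to $y=0$, and
\begin{equation}\label{ainf}
a^{-1}=\sqrt{\Lambda/3}\;y+O(y^4),\qquad \HH-y^{-1}=O(y^2).
\end{equation}

We look for $\check g$ in the Gaussian form
\begin{equation}\label{gcheck}
\check g=a^2(\tau)\left(-d\tau^2+h_\tau\right)\quad\text{on}\quad(0,\tau_+)\times\K .
\end{equation}
Let $(e_I)_{I=1,2,3}$ be an $h_\tau$-orthonormal frame, parallel along $\partial_\tau$. We denote by $k_{IJ}$ the components of $\frac12\partial_\tau h$, and we put $\theta:=\tr k$. The connection coefficients are $h(\nabla_{e_K}e_I,e_J)=\epsilon_{IJL}\Gamma_{KL}$, and $(\curl k)_{IJ}:=\epsilon_{IKL}\nabla_Kk_{LJ}$. A ring denotes the trace-free part. We regard $f$ as a function of $(\tau,x,q)$, where $q_I:=p(e_I)$ and $p$ is the momentum covector. The transport of the frame, the Codazzi identity and the Vlasov equation read
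\begin{equation}\label{kin}
e_I'=-k_{IJ}e_J,\qquad \Gamma'=(\curl k)^{T}-k\Gamma,\qquad f'+\beta Xf-k_{IJ}q_J\partial_{q_I}f=0 .
\end{equation}
Here $\beta:=r/q^0$, and $X:=\omega_K(e_K+\epsilon_{IJL}\Gamma_{KL}q_J\partial_{q_I})$ is the geodesic vector field of $h_\tau$, which acts on $\K\times S^2$. We put $u:=f-F$ and
$$
\rho:=\int u\,q^0dq,\qquad \mathsf j_I:=\int u\,q_I\,dq,\qquad S_{IJ}:=\int u\,\frac{q_Iq_J}{q^0}\,dq,
$$
\begin{equation}\label{res}
\begin{split}
\mathcal R&:=k'+2\HH k+\HH\theta\,\Id+\theta k+\Ric_h-a^{-2}\left(S+\tfrac12(\rho-\tr S)\Id\right),\\
\mathcal C&:=\tfrac12\left(R_h+4\HH\theta+\theta^2-|k|^2\right)-a^{-2}\rho,\\
\mathcal P&:=\dv k-d\theta+a^{-2}\mathsf j .
\end{split}
\end{equation}
Let $\mathcal R^\flat:=\mathcal R-(\tr\mathcal R)\Id$. By the $3+1$ decomposition and (\ref{fried}), the components $00$, $0I$ and $IJ$ of $a^2(G+\Lambda\check g-T)$ in the frame $a^{-1}(\partial_\tau,e_I)$ are $\mathcal C$, $\mathcal P_I$ and $(\mathcal R^\flat+\mathcal C\,\Id)_{IJ}$. So (\ref{EV}) means $\mathcal R=0$, $\mathcal C=0$, $\mathcal P=0$. Under (\ref{kin}) alone, the Bianchi identity gives
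\begin{equation}\label{bianchi}
\begin{split}
\mathcal C'+(4\HH+2\theta)\mathcal C&=\dv\mathcal P+2\HH\tr\mathcal R-k\cdot\mathcal R^\flat,\\
\mathcal P'+(2\HH+\theta+k)\mathcal P&=d\mathcal C+\dv\mathcal R^\flat .
\end{split}
\end{equation}

For a matrix $A$ we put $(\rot A)_{IJ}:=\epsilon_{IKL}e_K(A_{LJ})$, and $*$ denotes a bilinear expression with constant coefficients. In three dimensions we have
$$
\Ric_h-\tfrac12R_h\Id=\rot\Gamma+\Gamma*\Gamma,\qquad (\curl k)_{IJ}-(\curl k)_{JI}=\epsilon_{IJL}(\dv k-d\theta)_L .
$$
Therefore
\begin{equation}\label{hyp}
\begin{split}
k'+2\HH k-\HH\theta\,\Id+\rot\Gamma&=k*k+\Gamma*\Gamma+a^{-2}\left(S-\tfrac12(\rho+\tr S)\Id\right)+\mathcal R-\mathcal C\,\Id,\\
\theta'+\HH\theta&=-|k|^2-\tfrac12a^{-2}(\rho+\tr S)+\tr\mathcal R-2\mathcal C,\\
(\Gamma'-\rot k)_{IJ}&=(k*\Gamma)_{IJ}+\epsilon_{IJL}\left(a^{-2}\mathsf j-\mathcal P\right)_L .
\end{split}
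\end{equation}

\subsection*{The spaces}
We define the norms $\|\cdot\|_s$ of $H^s(\K)$ with a fixed global frame, in which we also take the components of the $e_I$. On the cylinder $Z:=\K\times\RR_{\log r}\times S^2$, with the product measure, we define $H^s(Z)$ by adding to this frame the field $r\partial_r$ and the rotations of $S^2$. These are the {\it basic} vector fields. We put
$$
\|u\|_{s,\alpha}:=\|r^\alpha u\|_{H^s(Z)},\qquad \|u\|_s:=\|u\|_{s,5/2}.
$$
Let $\mathcal S$ be the space of smooth functions on $\K\times\RR^3$ with compact support that vanish to infinite order at $q=0$. All these norms are finite on $\mathcal S$. If $u$ is supported in $r\le r_*$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{mom}
\Big\|\int u\,\kappa(q)\,dq\Big\|_s\le C(r_*)\,\|u\|_s\sup_{r\le r_*}|\kappa| .
\end{equation}

The field $\beta X-k_{IJ}q_J\partial_{q_I}$ is a sum of terms $A\,b\,D$. Here $A$ is a component of $(e,\Gamma,k)$, $D$ is basic, and $b(\tau,r,\omega)$ is bounded with all its basic derivatives, uniformly on $[0,\tau_+)$. For $s\ge6$ and a product $D^\gamma$ of at most $s$ basic fields, the embedding $H^2(\K)\subset L^\infty(\K)$ gives
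\begin{equation}\label{tame}
\|Abv\|_{H^s}+\|[D^\gamma,AbD]v\|_{L^2}\le C\left(\|A\|_s\|v\|_{H^{s-1}}+\|A\|_{s-1}\|v\|_{H^s}\right),
\end{equation}
on $Z$ as well as on $\K$. The weight $r^\alpha$ only adds the term $\alpha k(\omega,\omega)$ to the transport equation. Along the characteristics we have $r'=-k(\omega,\omega)r$, so a bound for $k$ gives a bound for the support of $f$.

\subsection*{The data}
For $f_0\in\mathcal S$ we define the moments
$$
\mu_j(x,\omega):=\int_0^\infty f_0(x,r\omega)\,r^{3-2j}dr,\qquad j\ge0 .
$$
Let $\mathcal D$ be the set of pairs $d=(\ee,f_0)$ such that $\ee$ is a smooth global frame on $\K$, and $f_0\in\mathcal S$ satisfies
\begin{equation}\label{data}
f_0\ge0,\qquad f_0=0\ \text{ for } r\ge r_0,\qquad f_0>0\ \text{ for } 1\le r\le2,\qquad \mu_0=\tfrac3{4\pi}.
\end{equation}
We denote by $h_0$ the metric for which $\ee$ is orthonormal. The last condition says that the radiation is initially isotropic. It is a special case of the Fuchsian conditions of \cite{AT2}.

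We use two topologies on $\mathcal D$. In both, $\ee$ converges in $C^\infty$. In the {\it coarse} topology $f_0$ converges for all the norms $\|\cdot\|_s$, and in the {\it fine} topology it converges for all the norms $\|\cdot\|_{s,\alpha}$. The coarse topology controls the number and the energy of the particles, but not the moments $\mu_j$, $j\ge1$.

We also allow the degenerate datum $d_*$, for which $e=0$, $\Gamma=0$ and $f_0=F$. Convergence to $d_*$ means that $(\ee,\Gamma_0,f_0-F)\to0$ in all the norms $\|\cdot\|_s$, where $\Gamma_0$ is the connection of $\ee$. For instance $(\varepsilon\ee,F)\to d_*$ as $\varepsilon\to0$.

A {\it configuration} is a smooth $W=(e,\Gamma,k,u)$ that satisfies (\ref{kin}), where $e$ is a frame with connection $\Gamma$, $k$ is symmetric, and $F+u$ is a non-negative element of $\mathcal S$ at each time. It is a {\it solution} if its {\it residual} $(\mathcal R,\mathcal C,\mathcal P)$ vanishes. We count $W=0$ as the solution associated with $d_*$. The norm $\|W\|_s$ is the sum of the norms of the four components.

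\section{The Einstein--Vlasov Field in an Aeon}

One inequality serves from the Big Bang to infinity. For two configurations we put $\delta W:=W-\tilde W$ and
$$
E_s^2:=\|\delta e\|_s^2+\|\delta u\|_s^2+\tau^2\left(\|\delta\Gamma\|_s^2+\|\delta k\|_s^2+\|\delta\theta\|_s^2\right).
$$

\begin{Lemma}\label{energy}
Given $s\ge6$, $B$ and $r_*$, there is $N\geq1$ with the following property. Let $W$ be a solution and $\tilde W$ a configuration on a subinterval of $(0,\tau_+)$, both supported in $r\le r_*$, with $\|W\|_s\le B$ and $\|\tilde W\|_{s+1}\le B$. Then
\begin{equation}\label{en}
E_s'\le\frac N\tau E_s+N\,\|(\tilde{\mathcal R},\tilde{\mathcal C},\tilde{\mathcal P})\|_s .
\end{equation}
\end{Lemma}

\pf We subtract the equations (\ref{hyp}), and the equations (\ref{kin}) for $e$ and $f$. In the principal parts we keep the coefficients of $W$ acting on $\delta W$. We apply $D^\gamma$, $|\gamma|\le s$, take the scalar product with $D^\gamma\delta W$ with the weights of $E_s$, and integrate.

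Since $\delta\theta=\tr\delta k$, the terms containing $\HH$ add up on the left-hand side to
$$
\tau^2\HH\left(2|D^\gamma\delta k|^2-|D^\gamma\delta\theta|^2+|D^\gamma\delta\theta|^2\right)\ge0,
$$
and we discard them. The terms containing $\rot$ are integrated by parts, thanks to the identity
$$
A\cdot\rot A'-A'\cdot\rot A=\epsilon_{IKL}\,e_K(A_{IJ}A'_{LJ}),
$$
valid for any two matrices $A$, $A'$. The transport term of the Vlasov equation is also integrated by parts.

By (\ref{mom}), the matter terms multiplied by $\tau$ are bounded by $C\tau a^{-2}(1+a)\|\delta u\|_s\le C\tau^{-1}E_s$. The source in the equation for $\delta u$ is bounded by $C\|\delta(e,\Gamma,k)\|_s\|\tilde f\|_{s+1}\le C\tau^{-1}E_s$. The commutators and the remaining products are estimated in the same way with (\ref{tame}). The derivative of the weight contributes at most $\tau^{-1}E_s$. Since $\tau\le\tau_+$, we get (\ref{en}).
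\fin

\begin{Lemma}\label{cont}
Let $W$ be a solution on $[\tau_0,\tau_1)$, $0<\tau_0<\tau_1\le\tau_+$, with $\|W\|_6\le B$. Then each $\|W\|_s$ is bounded in terms of $B$, $\tau_0$, $\|W(\tau_0)\|_s$ and the initial support. Each $\|u\|_{s,\alpha}$ is bounded too. If $\tau_1<\tau_+$, the solution extends beyond $\tau_1$.
\end{Lemma}

\pf We repeat the previous computation with $\tilde W=0$. By (\ref{tame}), for $s\ge7$ we have $E_s'\le C(1+\|W\|_{s-1})E_s$, and we conclude by induction. The norms $\|u\|_{s,\alpha}$ are then controlled by the linear transport equation.

If $\tau_1<\tau_+$, then $W$ has a smooth limit at $\tau_1$. The limit of $e$ is a frame, because $e'=-ke$, and the constraints hold at $\tau_1$. We develop these data and introduce Gaussian coordinates and a parallel frame. The geodesic flow preserves $\{q=0\}$, so $f$ remains in $\mathcal S$. The equations determine all the time derivatives at $\tau_1$, hence the extension is smooth.
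\fin

\begin{Proposition}\label{scri}
Let $W$ be a solution on $[\tau_0,\tau_+)$ with $\|W\|_6$ bounded. Then $W$ is smooth up to $\tau_+$ for each norm $\|\cdot\|_s$. The bounds for its derivatives depend only on $\tau_0$, the support and the numbers $\sup_\tau\|W\|_s$. At $\tau=\tau_+$, both $k$ and the Weyl tensor of $-d\tau^2+h_\tau$ vanish. The metric $\check g$ is future causally geodesically complete.
\end{Proposition}

\pf By Lemma \ref{cont} all the norms $\|W\|_s$ are bounded. With $y=\tau_+-\tau$, the equations (\ref{kin}), (\ref{hyp}) and $\mathring{\mathcal R}=0$ give
\begin{equation}\label{ode}
\partial_y(e,\Gamma,u)=\phi_0,\qquad \partial_y\theta-\frac\theta y=\phi_1,\qquad \partial_y\mathring k-\frac{2\mathring k}y=\phi_2,
\end{equation}
where
\begin{align*}
\phi_1&=(\HH-y^{-1})\theta+|k|^2+\tfrac12a^{-2}(\rho+\tr S),\\
\phi_2&=2(\HH-y^{-1})\mathring k+\theta\mathring k+\mathring{\Ric}_h-a^{-2}\mathring S .
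\end{align*}
Since $q^0=a\sqrt{1+a^{-2}r^2}$, (\ref{ainf}) shows that the $\phi_m$ are polynomials in $W$, its basic derivatives and integrals of $u$, with coefficients that are smooth up to $y=0$. Moreover $a^{-2}\rho=O(y)$ and $a^{-2}S=O(y^3)$.

For $\gamma\in-\frac12+\mathbb N$, let $\mathcal A^\gamma$ be the space of sums of a polynomial in $y$ of degree $<\gamma$ and a remainder $w$ such that $\|(y\partial_y)^iw\|_s=O(y^\gamma)$ for all $i$ and $s$. It is stable under products if $\gamma>0$. Suppose that $\partial_yv-mv/y=\phi\in\mathcal A^\gamma$, with $m\in\{0,1,2\}$, and that the polynomial part of $\phi$ has no term $y^{m-1}$. Integrating $\partial_y(y^{-m}v)=y^{-m}\phi$, we get $v\in\mathcal A^{\gamma+1}$, and $v(0)=0$ if $m>0$.

By (\ref{ode}), all the $(y\partial_y)^iW$ are bounded. Thus $\phi_m\in\mathcal A^{-1/2}$, hence $W\in\mathcal A^{1/2}$ and $k=0$ at $y=0$. Then $\phi_1$ has no constant term, so $W\in\mathcal A^{3/2}$ and $k=O(y)$. By (\ref{kin}), $\partial_y(e,\Gamma)=O(y)$, so $\phi_2=\phi_2(0)+O(y^2)$ has no term of degree one. Therefore no resonance occurs, and by induction $W\in\mathcal A^\gamma$ for all $\gamma$, with bounds of the stated kind. This proves the smoothness.

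On a slice where $k=0$, the magnetic part of the Weyl tensor is zero and its electric part is $\frac12(\mathring\Ric_h-\mathring k')$. The last equation of (\ref{ode}) gives $\mathring k=-y\,\mathring\Ric_h+O(y^2)$, so the electric part vanishes too.

Finally $r$ is bounded along any causal geodesic. The affine parameter is $\int a^2(m^2a^2+r^2)^{-1/2}d\tau$ with $m=0$ or $1$, and it diverges at $\tau_+$.
\fin

\section{The Cauchy Problem from the Bang Surface}

We consider a sequence of data that converges coarsely in $\mathcal D\cup\{d_*\}$, together with its limit. The sequence may be constant. In this section $v=O(\tau^m)$ means that $\|v\|_s\le C_s\tau^m$ on $(0,\tau_+/2]$ for each $s$, {\it uniformly} over these data.

Given a datum and a smooth symmetric $k$ on $[0,\tau_+/2]\times\K$, the equations (\ref{kin}) are linear. We denote by $W[k]$ their solution with $(e,f)=(\ee,f_0)$ at $\tau=0$. The basic derivatives of $\partial_\tau^i\beta$ are $O(1+r^{-i})$, so $f$ is smooth up to $\tau=0$ for every norm $\|\cdot\|_{s,\alpha}$. If $k=O(1)$, the energy estimate for the transport equation gives $W[k]=O(1)$, and then $f=f_0+O(\tau)$.

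\begin{Lemma}\label{approx}
There are smooth tensors $k^{(n)}$, $n\ge1$, such that $W^{(n)}:=W[k^{(n)}]$ satisfies
\begin{equation}\label{appr}
W^{(n)}=O(1),\qquad W^{(n+1)}-W^{(n)}=O(\tau^n),\qquad (\mathcal R,\mathcal C,\mathcal P)^{(n)}=O(\tau^{n-1}).
\end{equation}
For each $\tau>0$, $W^{(n)}(\tau)$ converges in every norm $\|\cdot\|_s$ along the sequence of data. Moreover, for a fixed datum and a smooth $k$, the residual of $W[k]$ vanishes to infinite order at $\tau=0$ if and only if $k-k^{(n)}=O(\tau^n)$ for all $n$.
\end{Lemma}

\pf We put $z:=\int_0^\tau k$ and
\begin{equation}\label{L}
Lk:=k'+\frac2\tau k+\frac\theta\tau\,\Id+\frac1{\tau^2}\Big(\frac85\mathring z+\frac43(\tr z)\Id\Big),\qquad \mathcal N(k):=Lk-\mathcal R[k].
\end{equation}
The operator $\mathcal N$ contains no time derivative. We have $\tau^2Lk=p(\tau\partial_\tau)z$, where
\begin{equation}\label{ind}
p(n)=n^2+n+\tfrac85\ \text{ on the trace-free part},\qquad p(n)=(n+2)^2\ \text{ on the trace}.
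\end{equation}
The roots have negative real parts. Hence, if $\tau\phi$ is bounded, the equation $Lk=\phi$ has a unique bounded solution, and
\begin{equation}\label{Linv}
k(\tau)=\int_0^1\mathsf G(t)\,t\tau\,\phi(t\tau)\,dt
\end{equation}
with a bounded kernel $\mathsf G$. So $L^{-1}$ maps $O(\tau^{m-1})$ to $O(\tau^m)$ for $m\ge0$, and $k$ is smooth if $\tau\phi$ is smooth.

The kernels $q^0$ and $q_Iq_J/q^0$ differ from the massless kernels $r$ and $r\omega_I\omega_J$ by at most $a$. The massless moments of $f_0-F$ vanish by (\ref{data}). Thus, if $k=O(1)$, (\ref{mom}) gives $\rho,\mathsf j,S=O(\tau)$. It follows that
\begin{equation}\label{first}
\mathcal N(k),\ \mathcal C,\ \mathcal P=O(\tau^{-1}),
\end{equation}
and that $\tau\mathcal N(k)$ is smooth. We claim that for $k,\tilde k=O(1)$ and $m\ge0$,
\begin{equation}\label{gain}
k-\tilde k=O(\tau^m)\quad\Longrightarrow\quad\mathcal N(k)-\mathcal N(\tilde k)=O(\tau^m).
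\end{equation}
Indeed (\ref{kin}) first gives $\delta(e,\Gamma,f)=O(\tau^{m+1})$. Inserting this in the Vlasov equation, we get
$$
\delta f=\delta z_{IJ}\,q_J\partial_{q_I}f_0+O(\tau^{m+2}).
$$
Now $\delta z_{IJ}q_J\partial_{q_I}$ is the sum of $\delta z(\omega,\omega)r\partial_r$ and a field tangent to $S^2$. Since $\mu_0$ is constant,
$$
\int_0^\infty\delta z_{IJ}q_J\partial_{q_I}f_0\;r^3dr=-4\mu_0\,\delta z(\omega,\omega).
$$
Using $\int_{S^2}A(\omega,\omega)\,\omega\otimes\omega\,d\omega=\frac{4\pi}{15}(2A+(\tr A)\Id)$, we obtain
$$
\delta S=-\tfrac85\delta\mathring z-\tfrac43(\tr\delta z)\Id+O(\tau^{m+2}),\qquad \delta\rho-\tr\delta S=O(\tau^{m+2}).
$$
This cancels the last term of $L$. The other terms of $\delta\mathcal N$ are clearly $O(\tau^m)$, and (\ref{gain}) is proved.

We define $k^{(0)}:=0$ and $k^{(n+1)}:=L^{-1}\mathcal N(k^{(n)})$. By induction $k^{(n+1)}-k^{(n)}=O(\tau^n)$, and
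$$
\mathcal R^{(n)}=\mathcal N(k^{(n-1)})-\mathcal N(k^{(n)})=O(\tau^{n-1}).
$$
For the constraints we write (\ref{bianchi}) as equations for $a^4\mathcal C$ and $a^2\mathcal P$, which vanish at $\tau=0$ by (\ref{first}). If $\mathcal C,\mathcal P=O(\tau^m)$ with $m\geq-1$, integration gives $\mathcal C,\mathcal P=O(\tau^{m+1})+O(\tau^{n-1})$. After finitely many steps we have (\ref{appr}).

Suppose that $k^{(n)}(\tau)$ converges for each $\tau>0$ along the sequence of data. By (\ref{kin}) and dominated convergence, so do $W^{(n)}(\tau)$ and $\tau\mathcal N(k^{(n)})$, and they remain bounded. Then $k^{(n+1)}(\tau)$ converges by (\ref{Linv}).

The last assertion follows from (\ref{gain}), (\ref{bianchi}) and the identity
$$
L(k-k^{(n+1)})=\mathcal N(k)-\mathcal N(k^{(n)})+\mathcal R[k].
$$
\fin

\begin{Proposition}\label{local}
For each $d\in\mathcal D$ there is a unique solution $W_d$ near $\tau=0$ that is smooth up to $\tau=0$ and has the datum $d$.
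\end{Proposition}

\pf By Borel's lemma there is a smooth $\tilde k$ with $\tilde k-k^{(n)}=O(\tau^n)$ for all $n$. The residual of $\tilde W:=W[\tilde k]$ is $O(\tau^\infty)$.

Let $0\le\chi\in C_0^\infty((1,2))$, $\chi\ne0$. At a small time $t>0$ we add to $\tilde f(t)$ a function $\chi(r)(c(x)+c_I(x)\omega_I)$. This changes $\rho$ by a non-zero multiple of $c$, and $\mathsf j_I$ by a non-zero multiple of $c_I$. So we can choose $c,c_I=O(t^\infty)$ such that both constraints hold exactly. The new distribution is non-negative for small $t$, by (\ref{data}). Let $W^t$ be the solution with these Cauchy data at time $t$.

We fix $s\ge6$ and $B:=1+\sup\|\tilde W\|_{s+1}$. As long as $\|W^t\|_s\le B$, the supports remain in a fixed ball and Lemma \ref{energy} applies to $W^t-\tilde W$. For each $m>N+1$ it gives
$$
E_s(\tau)\le(\tau/t)^NE_s(t)+C_m\tau^m\le C_m'\tau^m,\qquad\tau\ge t,
$$
with constants independent of $t$. Hence $\|W^t-\tilde W\|_s\le C\tau^{m-1}<1$ up to a time $\tau_s>0$ that does not depend on $t$. By Lemma \ref{cont}, $W^t$ exists on $[t,\tau_6]$ and is bounded there in every norm, uniformly as $t\to0$.

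A subsequence converges, locally smoothly in $\{\tau>0,\ r>0\}$. The moments converge too, because the constant in (\ref{mom}) tends to zero with $r_*$. The limit $W$ solves the equations, and $W-\tilde W=O(\tau^\infty)$. By the equations, the same holds for all its time derivatives. Thus $k$ is smooth up to $\tau=0$ and $W=W[k]$ is a solution.

Two such solutions agree to infinite order at $\tau=0$ by Lemma \ref{approx}. They coincide, since $\tau^{-N}E_s$ is non-increasing by Lemma \ref{energy}.
\fin

The energy density and the pressures of $W_d$ are equivalent to $3a^{-4}$ and $a^{-4}$. So $\tau=0$ is a radiation dominated curvature singularity of $\check g$.

We say that $d$ is {\it complete} if $W_d$ extends to $(0,\tau_+)$ with $\|W_d\|_6$ bounded. By Proposition \ref{scri}, $h_\tau$ is then smooth on $[0,\tau_+]\times\K$. We call this spacetime {\it the Aeon of $d$}. Its future end is a Previous Aeon.

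\begin{Theorem}\label{global}
Let $d\in\mathcal D\cup\{d_*\}$ be complete, and let $d_i\to d$ coarsely, $d_i\in\mathcal D$. Then $d_i$ is complete for $i$ large. For each $s$, the $W_{d_i}$ are uniformly bounded in $\|\cdot\|_s$ on $[0,\tau_+]$. They converge to $W_d$ in this norm, with all their time derivatives, uniformly on $[\tau_0,\tau_+]$ for every $\tau_0>0$.
\end{Theorem}

\pf We write $W_i:=W_{d_i}$ and fix $s\ge6$. We choose $B$ such that $\|W_d\|_{s+1}\le B-2$, and $\|W^{(1)}\|_{s+1}\le B-2$ for all the data. Let $N$ be the constant of Lemma \ref{energy}, where $r_*$ is the bound for the supports given by $B$ and $r_0$. We then choose $n>N+2$.

By (\ref{appr}), $\|W_i^{(n)}\|_{s+1}\le B-1$ on an interval $(0,\tau_*]$ independent of $i$. For each $i$, the energy of $W_i-W_i^{(n)}$ is $o(\tau^N)$ as $\tau\to0$, by Lemma \ref{approx}. We can therefore integrate (\ref{en}) from $\tau=0$. As long as $\|W_i\|_s\le B$, we get
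\begin{equation}\label{unif}
E_s[W_i-W_i^{(n)}](\tau)\le C\tau^n,
\end{equation}
where $C$ does not depend on $i$. After reducing $\tau_*$, this gives $\|W_i-W_i^{(n)}\|_s<1$. By Lemma \ref{cont}, $W_i$ exists on $(0,\tau_*]$ and (\ref{unif}) holds there. The same estimate holds for $d$.

Since $W_i^{(n)}(t)$ converges, we deduce that
$$
\limsup_iE_s[W_i-W_d](t)\le Ct^n,\qquad t\le\tau_*.
$$
We apply Lemma \ref{energy} again, with $\tilde W=W_d$. For $i$ large and $\tau\ge t$, as long as $\|W_i\|_s\le B$, we have
$$
\|W_i-W_d\|_s(\tau)\le C\tau^{-1}(\tau/t)^N\,t^n\le C't^{n-N},
$$
where $C'$ does not depend on $t$. For $t$ small the right-hand side is less than one. Hence $W_i$ extends to $\tau_+$ with $\|W_i\|_s\le B$. Letting $t\to0$, we obtain the uniform convergence on $[\tau_0,\tau_+)$. The time derivatives are uniformly bounded by Proposition \ref{scri}, so they converge by interpolation.
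\fin

In particular the complete data form a coarsely open set. This set contains $(\varepsilon\ee,F)$ for any frame $\ee$ and $\varepsilon$ small enough.

\section{Asymptotics at the Bang Surface for Slow Particles}

We first express the smoothness of the bridging metric by a sequence of tensors. Let $g$ be smooth up to a spacelike umbilic boundary $\K$, and let $h_0$ belong to the induced conformal class. After a conformal change, $g$ induces $h_0$ and the boundary is totally geodesic. In Gaussian coordinates, with $\tau$ increasing to the future, we then have
$$
g=-d\tau^2+h_\tau,\qquad h_\tau\sim h_0+\sum_{n\ge2}h_n\tau^n .
$$
In this section traces are taken with respect to $h_0$.

\begin{Lemma}\label{normal}
There is a smooth $\Omega=1+O(\tau^2)$ such that the Gaussian form of $\Omega^2g$ has the expansion $h_0+\sum_{n\ge2}\sigma_n\tau^n$ with $\tr\sigma_n=0$. The $\sigma_n$ depend only on $[g]$ and $h_0$. Each $\sigma_n$ is a continuous function of $h_0,\dots,h_n$ for the $C^\infty$ topology, and $\sigma_n-\mathring h_n$ depends only on $h_0,\dots,h_{n-2}$.
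\end{Lemma}

\pf Let $\Omega^2=1+\varphi$ with $\varphi=O(\tau^n)$, $n\ge2$. The Gaussian coordinates $(\bar\tau,\bar x)$ of $\Omega^2g$, and its spatial metric $h^\Omega$, are given by
\begin{gather*}
(\partial_\tau\bar\tau)^2=\Omega^2+|d\bar\tau|_h^2,\qquad \partial_\tau\bar\tau\,\partial_\tau\bar x^i=h^{-1}(d\bar\tau,d\bar x^i),\\
(h^\Omega)^{ij}(\bar\tau,\bar x)=\Omega^{-2}\left(h^{-1}(d\bar x^i,d\bar x^j)-\partial_\tau\bar x^i\partial_\tau\bar x^j\right),
\end{gather*}
where $d$ is the spatial differential. Thus $\bar\tau=\tau+O(\tau^{n+1})$ and $\bar x=x+O(\tau^{n+2})$. Since $\partial_\tau h=O(\tau)$, we get
\begin{equation}\label{conf}
h^\Omega=h+\varphi h_0+O(\tau^{n+2}).
\end{equation}
The same equations show that $\tilde h=h+O(\tau^m)$, $m\geq2$, implies
\begin{equation}\label{conf2}
\tilde h^\Omega-h^\Omega=\tilde h-h+O(\tau^{m+2}).
\end{equation}

By (\ref{conf}) we remove the traces successively, with a factor $1+O(\tau^n)$ at step $n$. Borel's lemma provides a smooth $\Omega$ whose Taylor series is the product of these factors. Two normalized metrics differ by a factor $1+\varphi$ with $\varphi=O(\tau^2)$, and by (\ref{conf}) all the Taylor coefficients of $\varphi$ vanish. So the $\sigma_n$ are well defined, and their continuity is clear from the construction.

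Finally suppose that $\tilde h=h+O(\tau^{n-1})$. The steps of order at most $n-2$ use the same factors for both metrics. By (\ref{conf2}) they do not alter the difference of the coefficients of $\tau^n$. The later steps change these coefficients only by multiples of $h_0$.
\fin

We call $(h_0,\sigma_2,\sigma_3,\dots)$ the {\it jet} of $[g]$ relative to $h_0$, and we give the set of jets the product topology. Suppose that a future boundary and a past boundary have the same jet. We glue the two Gaussian collars given by Lemma \ref{normal}. The normalized metrics have the same Taylor series on both sides, so they form a $C^\infty$ bridging metric.

\begin{Lemma}\label{var}
For $d\in\mathcal D$, the solution $W_d$ satisfies $k(0)=0$, so it has a jet $\mathfrak b(d)$ at $\tau=0$ relative to $h_0$. The map $\mathfrak b$ is continuous for the fine topology. Let $j\ge1$, and consider two data with the same frame and the same $\mu_0,\dots,\mu_{j-1}$, whose moments $\mu_j$ differ by $\nu$. Then $\delta\sigma_n=0$ for $n<2j$, and
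\begin{equation}\label{key}
\delta\sigma_{2j}=\alpha_j\,\Pi\nu,\qquad \delta\sigma_{2j+1}=\alpha_j'\,\Pi X_0\nu,\qquad \Pi\nu:=\int_{S^2}\nu\,\big(\omega\otimes\omega-\tfrac13\Id\big)d\omega .
\end{equation}
Here $X_0$ is the geodesic field of $h_0$, and $\alpha_j$, $\alpha_j'$ are non-zero universal constants.
\end{Lemma}

\pf We work with Taylor series at $\tau=0$. Let $m_l:=\int_0^\infty f\,r^{3-2l}dr$, so that $m_l(0)=\mu_l$. Since $f$ vanishes to infinite order at $r=0$, we may expand
$$
\beta=\sum_{i\ge0}b_i\,a^{2i}r^{-2i},\qquad b_i:=\binom{-1/2}{i}.
$$
We write $k_{IJ}q_J\partial_{q_I}=k(\omega,\omega)r\partial_r+Y_k$ with $Y_k$ tangent to $S^2$. Then
\begin{equation}\label{hier}
m_l'=-\sum_{i\ge0}b_ia^{2i}Xm_{l+i}-(4-2l)k(\omega,\omega)m_l+Y_km_l,\qquad \mathring S=\sum_{l\ge0}b_la^{2l}\,\Pi m_l .
\end{equation}
The quantities $\rho$ and $\tr S$ have similar expansions in the $a^{2l}m_l$.

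We give the weight $n$ to the coefficient of $\tau^n$ in $z$, $e$ and $\Gamma$, and to the coefficient of $\tau^{n-2l}$ in $m_l$. For $l\ge1$, a coefficient of $m_l$ of weight $n$ is either $\mu_l$, or is given by (\ref{hier}) in terms of lower weights. For $l=0$ the coefficient of $z$ of weight $n$ also appears, and it produces the last term of (\ref{L}). Since $p(n)\ne0$, the equation $\mathcal R=0$ then determines this coefficient of $z$. By induction, the coefficients of weight $n$ are continuous functions of $\ee$ and of the $\mu_l$ with $2l\le n$. At weight one the only source is $X_0\mu_0=0$. Hence
$$
k=O(\tau),\qquad X=X_0+O(\tau^2),\qquad m_0=\mu_0+O(\tau^2).
$$

For the two data of the statement, the coefficients of weight less than $2j$ agree. So $\delta k=O(\tau^{2j-1})$, $\delta(e,\Gamma)=O(\tau^{2j})$ and $a^{2l}\delta m_l=O(\tau^{2j})$. We compute the weights $2j$ and $2j+1$, to which the $m_l$ with $l>j$ do not contribute. First, (\ref{hier}) gives
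$$
\delta m_j=\nu-\tau X_0\nu+O(\tau^2).
$$
For $1\le l<j$ it gives $\delta m_l=O(\tau^{2(j-l)+1})$. Inserting this again in (\ref{hier}), only $i=j-l$ contributes to the leading term:
$$
\delta m_l=-\frac{b_{j-l}}{2(j-l)+1}\,\tau^{2(j-l)+1}X_0\nu+O(\tau^{2(j-l)+2}).
$$
For $l=0$ we use that $\mu_0$ is constant, and we find
$$
\delta m_0'=-b_j\tau^{2j}X_0\nu-X_0\delta m_0-4\mu_0\,\delta k(\omega,\omega)+O(\tau^{2j+1}).
$$
The leading term of $\delta m_0$ is $-4\mu_0\delta z(\omega,\omega)$, which is even in $\omega$. So the leading term of $X_0\delta m_0$ is odd, and $\Pi$ annihilates it. Summing over $l$, we obtain
$$
\delta\mathring S=-\tfrac85\delta\mathring z+b_j\tau^{2j}\Pi\nu-c_j\tau^{2j+1}\Pi X_0\nu+O(\tau^{2j+2}),\qquad c_j:=\sum_{i=0}^j\frac{b_ib_{j-i}}{2i+1}.
$$
All the terms of $c_j$ have the sign $(-1)^j$, hence $c_j\ne0$.

We have $a^{-2}=\tau^{-2}+O(1)$, $\HH=\tau^{-1}+O(\tau)$ and $\delta(\theta k+\Ric_h)=O(\tau^{2j})$. So the trace-free part of $\mathcal R=0$ becomes
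$$
p(\tau\partial_\tau)\,\delta\mathring z=b_j\tau^{2j}\Pi\nu-c_j\tau^{2j+1}\Pi X_0\nu+O(\tau^{2j+2}),\qquad p(n)=n^2+n+\tfrac85 .
$$
Finally $\delta h=2\delta z+O(\tau^{2j+2})$ in the frame $\ee$. Lemma \ref{normal} gives (\ref{key}) with $\alpha_j=2b_j/p(2j)$ and $\alpha_j'=-2c_j/p(2j+1)$.
\fin

We identify a symmetric tensor $\psi$ with the function $\psi(\omega,\omega)$. We say that $h_0$ is {\it admissible} if it has no trace-free Killing $2$-tensor, that is, if $\tr\psi=0$ and $X_0\psi=0$ imply $\psi=0$. This property is invariant under constant rescalings.

\begin{Lemma}\label{adm}
1) The admissible metrics form an open set. If $h_0$ is admissible, then for any smooth trace-free symmetric tensors $A_1$, $A_2$ there is a smooth $\nu\ge0$ on $\K\times S^2$ with $\Pi\nu=A_1$ and $\Pi X_0\nu=A_2$. It depends continuously on $(\ee,A_1,A_2)$, and it vanishes when $A_1=A_2=0$.

2) For any metric $h$ there are functions $\phi$, arbitrarily small in $C^\infty$, such that $e^{2\phi}h$ is admissible.
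\end{Lemma}

\pf 1) The operator $Q:=-\Pi X_0^2$ acts on trace-free symmetric tensors. The geodesic flow preserves the Liouville measure, so $Q$ is symmetric and $\langle Q\psi,\psi\rangle=\|X_0\psi\|_{L^2}^2$. Its principal symbol is the positive definite form $\int_{S^2}(\xi\cdot\omega)^2\psi(\omega,\omega)^2d\omega$. Thus $Q$ is elliptic, and it is invertible exactly when $h_0$ is admissible. This is an open condition, and the inverse depends continuously on $h_0$. We take
$$
\nu:=c+\tfrac{15}{8\pi}A_1(\omega,\omega)-X_0Q^{-1}A_2,
$$
where the constant $c$ is the maximum modulus of the sum of the two other terms. The operator $\Pi$ annihilates the constants and the odd functions, and $X_0$ reverses the parity. So $\nu$ has the required properties.

2) We use functions on $T^*\K$. Let $H:=\frac12|p|_h^2$ and $P:=\psi^{ij}p_ip_j$, with $\psi$ trace-free. Then $\psi$ is a Killing tensor of $e^{2\phi}h$ if and only if $\{e^{-2\phi}H,P\}=0$, that is,
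\begin{equation}\label{kill}
\{H,P\}=2H\{\phi,P\}.
\end{equation}
In particular $\{H,P\}=2H\ell_P$ for some $\ell_P$ linear in $p$. This divisibility condition does not involve $\phi$, and it is a first order system for $\psi$. Its symbol is injective: if the irreducible polynomial $H$ divides $(\xi\cdot p)P$ with $\xi\neq0$, then it divides $P$, and $P=0$ since $\psi$ is trace-free. So its solutions, the conformal Killing tensors, form a finite dimensional space $\mathcal K$.

By induction on the dimension, we find distinct points $x_1,\dots,x_m$ and covectors $\xi_i$ at $x_i$ such that $\psi\mapsto(\psi(x_i)\xi_i)_{i\le m}$ is injective on $\mathcal K$. Indeed a non-zero element of the current kernel is non-zero at some new point. We choose $\phi_1$ with $d\phi_1(x_i)=\xi_i$. Then $P\mapsto\{\phi_1,P\}$ is injective on $\mathcal K$. Hence $P\mapsto\ell_P-t\{\phi_1,P\}$ is injective on $\mathcal K$ for all but finitely many $t$. By (\ref{kill}), $\phi=t\phi_1$ is suitable for all small $t\ne0$.
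\fin

We can now prescribe the whole jet.

\begin{Proposition}\label{match}
Let $d=(\ee,f_0)\in\mathcal D$ with $h_0$ admissible.

1) Let $\mathfrak j$ be any jet whose first entry is $h_0$. Every coarse neighborhood of $d$ contains a datum $\tilde d=(\ee,\tilde f_0)$ such that $\mathfrak b(\tilde d)=\mathfrak j$, and $\tilde f_0\ge f_0$ for $r\le1$.

2) If $\mathfrak j_i\to\mathfrak b(d)$, there are data $d_i\to d$, for the fine topology, such that $\mathfrak b(d_i)=\mathfrak j_i$ for $i$ large.
\end{Proposition}

\pf Let $j\ge1$. We choose $\zeta\ge0$ and $\zeta_0,\dots,\zeta_{j-1}$ in $C_0^\infty((1,2))$ such that $\int\zeta r^{3-2j}dr=1$, and $\int\zeta_lr^{3-2i}dr=\delta_{il}$ for $0\le i\le j$. For $0<\lambda<\frac12$ we put
$$
\chi_{j,\lambda}(r):=\lambda^{2j-4}\zeta(r/\lambda)-\sum_{l<j}\lambda^{2(j-l)}\Big(\int\zeta(t)\,t^{3-2l}dt\Big)\zeta_l(r).
$$
Then $\int\chi_{j,\lambda}r^{3-2i}dr=\delta_{ij}$ for $0\le i\le j$, and $\chi_{j,\lambda}\ge0$ on $(0,1]$. As $\lambda\to0$, this function tends to zero uniformly on $[1,2]$, and
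\begin{equation}\label{small}
\|\chi_{j,\lambda}\|_{s,\alpha}=O\left(\lambda^{\alpha+2j-4}+\lambda^2\right).
\end{equation}
In particular it tends to zero in the coarse norms, even for $j=1$.

1) We start from $f^0:=f_0$. Suppose that $f^{j-1}$ gives the required $\sigma_n$ for $n<2j$. By Lemmas \ref{var} and \ref{adm}, there is $\nu_j\ge0$ such that
$$
f^j:=f^{j-1}+\nu_j\,\chi_{j,\lambda_j}
$$
gives the required $\sigma_n$ for $n\le2j+1$, whatever $\lambda_j$ is. Given $s$ and $\eta>0$, (\ref{small}) allows us to take $\lambda_j$ so small that
\begin{gather*}
\|\nu_j\chi_{j,\lambda_j}\|_{s+j,\alpha}\le2^{-j}\eta\quad\text{for }\tfrac92-2j\le\alpha\le\tfrac52,\\
|\nu_j\chi_{j,\lambda_j}|\le2^{-j-1}\min_{1\le r\le2}f_0\quad\text{for }1\le r\le2 .
\end{gather*}
Each $f^j$ satisfies (\ref{data}), and the sequence converges in all the norms $\|\cdot\|_{s',\alpha}$. Its limit $\tilde f_0$ satisfies (\ref{data}) and $\|\tilde f_0-f_0\|_s\le\eta$. It has the same moments $\mu_0,\dots,\mu_j$ as $f^j$ for each $j$. Hence its jet is $\mathfrak j$.

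2) We choose frames $\ee_i\to\ee$ that are orthonormal for the first entries of the $\mathfrak j_i$, and we apply the construction to $(\ee_i,f_0)$. We fix $J$ and take $\lambda_1=\dots=\lambda_J=\frac14$. By the continuity statements of Lemmas \ref{var} and \ref{adm}, we see successively that $\nu_1,\dots,\nu_J$ tend to zero in $C^\infty$ as $i\to\infty$. So (\ref{data}) is preserved for $i$ large, and $f^J\to f_0$ in all the norms. We perform the remaining steps as in 1), with a total change at most $1/J$ in $\|\cdot\|_{J,\alpha}$ for $\frac92-2J\le\alpha\le\frac52$. It suffices to let $J$ tend to infinity slowly enough with $i$.
\fin

\section{Propagation across the Bang Surface}

Let $d\in\mathcal D$ be complete. We say that its Aeon is a {\it successor} of a Previous Aeon if $h_0$ belongs to the conformal class of the future infinity, and $\mathfrak b(d)$ is the jet of the Previous Aeon relative to $h_0$. In that case (\ref{ccc}) holds with a $C^\infty$ bridging metric, and $\check g$ solves (\ref{EV}). It is future complete and has a smooth future infinity.

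\begin{Theorem}\label{exist}
Every Previous Aeon has a successor. Moreover, let $\hat f\ge0$ be a smooth compactly supported function on $T^*\K$ that vanishes to infinite order on the zero section. Then the successor can be chosen with $f_0\ge\hat f$.
\end{Theorem}

The second assertion means that the particles that reach $\Sigma$ from the past may all be kept in the Present Aeon, with their momenta.\medskip

\pf By Lemma \ref{adm}, the conformal class of the future infinity contains an admissible metric $h$. Let $\ee$ be an orthonormal frame of $h$. In the variables $q_I=p(\ee_I)$ we write $\hat f=\hat f(x,q)$. In the variables associated with the frame $\varepsilon\ee$, the same function is $\hat f_\varepsilon(x,q)=\hat f(x,q/\varepsilon)$. For $\varepsilon$ small it is supported in $r<1$, and $\|\hat f_\varepsilon\|_s=O(\varepsilon^{5/2})$.

Let $\chi\in C_0^\infty((1,2))$ with $\int\chi r^3dr=1$. We put
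$$
d_\varepsilon:=\Big(\varepsilon\ee,\;F+\hat f_\varepsilon-\chi\int_0^\infty\hat f_\varepsilon\,r^3dr\Big).
$$
For $\varepsilon$ small, $d_\varepsilon\in\mathcal D$, and $d_\varepsilon\to d_*$. By Theorem \ref{global} we can fix $\varepsilon$ such that $d_\varepsilon$ is complete, and then a whole coarse neighborhood of $d_\varepsilon$ consists of complete data. The metric $\varepsilon^{-2}h$ is admissible. By Proposition \ref{match}, this neighborhood contains a datum with the jet of the Previous Aeon. Its distribution is at least $\hat f_\varepsilon$.
\fin

\begin{Theorem}\label{stab}
Let $d\in\mathcal D$ be complete, with initial metric $h_0$. Consider any sequence of Previous Aeons whose future infinities have representatives $h^i$ converging to $h_0$ in $C^\infty$. Then, for $i$ large, they have successors whose data $d_i$ converge coarsely to $d$. The corresponding solutions converge to $W_d$ smoothly on $[\tau_0,\tau_+]$ for every $\tau_0>0$. The metrics $-d\tau^2+h_\tau$ converge uniformly on $[0,\tau_+]\times\K$.
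\end{Theorem}

\pf By Lemma \ref{adm} we may change the representatives so that they are admissible and still converge to $h_0$. We choose orthonormal frames $\ee_i\to\ee$. Proposition \ref{match}, applied to $(\ee_i,f_0)$, gives $d_i=(\ee_i,f_{0,i})$ with the required jet and $\|f_{0,i}-f_0\|_i\le1/i$. We conclude with Theorem \ref{global}. The last assertion follows from $e'=-ke$ and the uniform bound for $k$.
\fin

\begin{Remark}\rm
No bound is assumed on the tensors $\sigma_n$ of the Previous Aeons, which contain their gravitational radiation. This information is not lost, since $\mathfrak b(d_i)$ is exactly the jet of the past. It is stored in the slow particles and in a thin layer near $\tau=0$. For this reason the convergence cannot hold in $C^2$ up to $\tau=0$ in general.
\end{Remark}

\begin{Theorem}\label{cycle}
Let $\mathcal V$ be a coarse neighborhood of a complete datum in $\mathcal D$. There are complete data $d_j$, $j\in\mathbb Z$, with $d_0\in\mathcal V$, such that the Aeon of $d_{j+1}$ is a successor of the Aeon of $d_j$ for every $j$.

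These Aeons form a $C^\infty$ globally hyperbolic conformal manifold $(\RR\times\K,[g])$, cut by spacelike Cauchy hypersurfaces $\Sigma_j$. Between $\Sigma_j$ and $\Sigma_{j+1}$, a metric of $[g]$ solves (\ref{EV}), always with the same $\Lambda$ and the same mass. It has a Big Bang on $\Sigma_j$, and $\Sigma_{j+1}$ is its future infinity. The Weyl tensor of $g$ vanishes on every $\Sigma_j$.
\end{Theorem}

\pf Let $\mathcal U$ be the set of complete data with an admissible initial metric. It is coarsely open. We may assume that $\mathcal V$ is open, and $\mathcal V$ meets $\mathcal U$ by Lemma \ref{adm}. For the fine topology, $\mathcal U$ and $\mathcal U\cap\mathcal V$ are open subsets of a closed subset of a Fr\'echet space. So their topologies are given by complete distances. We use the distance of $\mathcal U\cap\mathcal V$ for the index $0$, and that of $\mathcal U$ for the negative indices.

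For $d$ complete and $\phi\in C^\infty(\K)$, let $\mathfrak s(d,\phi)$ be the jet of the future infinity of $d$ relative to $e^{2\phi}h_{\tau_+}$. It is coarsely continuous in $d$, by Theorem \ref{global} and Lemma \ref{normal}. A {\it chain of length $n$} consists of data $d_{-n},\dots,d_0\in\mathcal U$, with $d_0\in\mathcal V$, and functions $\phi_{-n},\dots,\phi_{-1}$ such that
\begin{equation}\label{chain}
\mathfrak b(d_{j+1})=\mathfrak s(d_j,\phi_j),\qquad -n\le j<0 .
\end{equation}
There is a chain of length $0$. We show that a chain of length $n$ can be replaced by a chain of length $n+1$, with the same $\phi_{-n},\dots,\phi_{-1}$, in which each $d_j$ with $j>-n$ has moved by a distance less than $2^{-n}$.

We write $d_{-n}=(\ee,f_0)$. For $\varepsilon$ small, $d^\varepsilon_{-n-1}:=(\varepsilon\ee,F)$ belongs to $\mathcal U$. Its frame at $\tau_+$ is $\varepsilon A_\varepsilon(\tau_+)\ee$, where $A_\varepsilon'=-k_\varepsilon A_\varepsilon$ and $A_\varepsilon(0)=\Id$. By Theorem \ref{global}, $k_\varepsilon$ is bounded and tends to zero at each positive time. Hence $\ee_\varepsilon:=A_\varepsilon(\tau_+)\ee\to\ee$ in $C^\infty$.

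The frame $\ee_\varepsilon$ is orthonormal for the first entry of $\mathfrak s(d^\varepsilon_{-n-1},\log\varepsilon)$, and this metric is admissible for $\varepsilon$ small. Part 1) of Proposition \ref{match}, applied to $(\ee_\varepsilon,f_0)$, gives data $d^\varepsilon_{-n}$ with this jet, such that $d^\varepsilon_{-n}\to d_{-n}$ coarsely. If $n\geq1$, it follows that
$$
\mathfrak s(d^\varepsilon_{-n},\phi_{-n})\longrightarrow\mathfrak s(d_{-n},\phi_{-n})=\mathfrak b(d_{-n+1}).
$$
Along a sequence $\varepsilon\to0$, part 2) then gives data $d^\varepsilon_{-n+1}$ with these jets that converge to $d_{-n+1}$ for the fine topology. We repeat this last step up to the index $0$. For $\varepsilon$ small enough we have the announced chain, with $\phi_{-n-1}=\log\varepsilon$.

We now let $n\to\infty$. For each $j\le0$, the successive values of $d_j$ form a Cauchy sequence for the fine distance. Their limits lie in $\mathcal U$, and $d_0\in\mathcal V$. They satisfy (\ref{chain}) for all $j<0$, because $\mathfrak b$ and $\mathfrak s$ are finely continuous. The data $d_j$, $j>0$, are given by Theorem \ref{exist}.

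We glue the compact slabs $[0,\tau_+]\times\K$ along their collars, and we interpolate the conformal factors of Lemma \ref{normal} inside each slab. An inextendible causal curve crosses every slab, so the $\Sigma_j$ are Cauchy hypersurfaces. The Weyl tensor vanishes on them by Proposition \ref{scri}.
\fin

\begin{Remark}\rm
The initial metric of $d_0$ can be taken as close as we like to $\varepsilon^{-2}h$, where $h$ is any metric on $\K$ and $\varepsilon$ is small. So these universes exist for every $\K$, and in general they are neither homogeneous nor conformally flat. Theorem \ref{cycle} also shows that the Big Bangs with zero initial Weyl tensor are coarsely dense among the complete data. This is in sharp contrast with the rigidity of perfect fluids \cite{newman}, \cite{AT1}.
\end{Remark}

\begin{Remark}\rm
At each $\Sigma_j$, the functions $\hat\Omega^{-1}$ and $\check\Omega$ are smooth up to $\Sigma_j$ and have a simple zero. We extend them smoothly across $\Sigma_j$. Their quotient is then smooth and negative, so a rescaling of $g$ gives Penrose's reciprocal relation $\hat\Omega\check\Omega=-1$, understood as a gauge condition as in \cite{tod22}.
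\end{Remark}

\end{document}
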